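\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frz}{\mathfrak{z}}
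\newcommand{\g}{\mathsf{g}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Almost pseudo-Hermitian homogeneous spaces]{Elementary proof of compactness for almost pseudo-Hermitian homogeneous spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a manifold of finite volume that is homogeneous under the
group preserving a pseudo-Riemannian metric and a non-degenerate two-form.
We prove by linear algebra that $M$ and the identity component of this group
are compact. This gives a short proof of the rigidity theorem of Baues, Globke
and Zeghib for pseudo-Hermitian homogeneous spaces, including their statements
on the Tits fibration and on simply connected spaces.
The compactness proof makes no use of integrability, so it also settles
the almost complex case, which they left open.
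\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

\subsection{Homogeneous spaces with indefinite metric}

A compact homogeneous manifold with an indefinite metric can have a
non-compact connected group of isometries. The lattice quotients of non-compact
semisimple Lie groups, with the metric given by the Killing form, are the
classical instance. The structure of transitive isometry groups in finite
volume was studied by Baues and Globke \cite{BG} for solvable groups, and by
Baues, Globke and Zeghib \cite{BGZ1} in general.

\subsubsection{Pseudo-Hermitian spaces}

An \emph{almost pseudo-Hermitian structure} consists of a pseudo-Riemannian
metric $\g$ and an almost complex structure $\J$ with
$\g(\J\cdot,\J\cdot)=\g$. It is \emph{pseudo-Hermitian} if $\J$ is integrable,
and \emph{pseudo-K\"ahler} if moreover the two-form $\om=\g(\J\cdot,\cdot)$ is closed.

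For compact homogeneous pseudo-K\"ahler manifolds, the identity component of the
automorphism group is compact by work of Dorfmeister and Guan \cite{DG}, which is
closely related to that of Zwart and Boothby \cite{ZB} on symplectic spaces.
Baues, Globke and Zeghib \cite{BGZ} extended this to all pseudo-Hermitian
homogeneous spaces of finite volume. Their proof has three stages.
The theory of real algebraic groups first yields an invariance property of
the forms induced on the Lie algebra. The structure theory of \cite{BGZ1} and a
parallel theory for skew forms then show that the Levi subgroup is compact
and the radical is at most two-step nilpotent. Finally, an analysis of the
Tits fibration gives compactness.

\subsubsection{The almost complex case}

The last stage requires a complex manifold. Whether compactness holds without
integrability is left open in \cite{BGZ}, after the statement of their Theorem~C.
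We know of no later proof of their theorem, and of no answer to this question.

\subsection{Statement of the main results}

Our argument uses only that $\g$ is symmetric, that $\om$ is skew, and that both
are non-degenerate. No relation between them is needed, and $\om$ need not be closed.

\begin{mthm}\label{mthm:main}
Let $M$ carry a pseudo-Riemannian metric $\g$ of finite volume and a
non-degenerate two-form $\om$. Let $G$ be a connected Lie group acting
effectively and transitively on $M$ and preserving $\g$ and $\om$. Then:
\begin{enumerate}
\item The Lie algebra of $G$ is the direct product of its center and a semisimple
ideal of compact type.
\item $M$ is compact and has a $G$-invariant Riemannian metric.
\item If $G$ is closed in $\Aut(M,\g,\om)$, then $G$ is compact.
\end{enumerate}
In particular, if $(M,\g,\J)$ is an almost pseudo-Hermitian homogeneous space
of finite volume, then $M$ and $\Aut(M,\g,\J)^\circ$ are compact.
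\end{mthm}

This contains \cite[Theorem A]{BGZ}, with a central radical in place of a
two-step nilpotent one, and answers the question above.
For closed $\om$ and compact $M$, a result of this kind is given in
\cite[Appendix A.3]{BGZ}.
The next three statements contain Theorem~B, Theorem~C and Corollary~D of
\cite{BGZ}, in this order. Each follows from Theorem \ref{mthm:main} in a few lines.

\begin{mcor}\label{mcor:solvable}
If the group $G$ in Theorem \ref{mthm:main} is solvable, then it is a compact
torus acting simply transitively. In the almost pseudo-Hermitian case,
$M$ is then the quotient of a flat space $\CC^{p,q}$ by a lattice of translations.
\end{mcor}

\begin{mthm}\label{mthm:tits}
Let $M$ be a compact complex manifold and $G$ a closed connected subgroup of
$\Hol(M)$ that is transitive and preserves a pseudo-Hermitian metric.
Then $G$ is compact, and the Tits fibration of $M$ has a complex torus as its fiber.
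\end{mthm}

Connectedness of $G$ is the standing assumption in \cite[Section 6]{BGZ}.
It cannot be dropped, since an indefinite flat torus can have an infinite
discrete group of linear automorphisms. Such examples need a positive first Betti number.

\begin{mcor}\label{mcor:full}
In the situation of Theorem \ref{mthm:main}, suppose that $b_1(M)=0$.
Then the whole group $\Aut(M,\g,\om)$ is compact. This applies to the
automorphism group of every simply connected almost pseudo-Hermitian homogeneous
space of finite volume.
\end{mcor}

\subsection{Remarks on the proof and its sources}

The Lie algebra $\frg$ of $G$ acts on the finite-dimensional space spanned by
the functions $\g(y,z)$ and $\om(y,z)$, where $y,z\in\frg$.
Finite volume makes this action orthogonal (Section \ref{sec:functions}).
We show that its kernel is the center of $\frg$ (Section \ref{sec:kernel}), and
Theorem \ref{mthm:main} follows. The decisive step is the identity in
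Lemma \ref{lem:key}, which plays the symmetry of $\g$ against the skew-symmetry of $\om$.

Several ingredients come from earlier work. Evaluating the tensors on Killing
fields is the starting point of \cite{BG,BGZ1,BGZ}.
Lemma \ref{lem:measure} is a version of Furstenberg's lemma
\cite[Section 3.2]{zimmer} and corresponds to \cite[Sections 3.2, 3.3]{BGZ};
the direct proof through convergence in measure is a folklore device.
Lemma \ref{lem:braid} is the classical braid lemma. It is also used in
\cite[Section 4.1]{BGZ}, where the first identity in our proof of Proposition
\ref{prop:center} appears. The map $\phi$ in Lemma \ref{lem:key} is a
\emph{skew pairing} in the terminology of \cite[Appendix A]{BGZ1}.
The Killing form argument for Corollary \ref{mcor:full} follows \cite{BGZ}.
The torus fiber for definite metrics goes back to Hano and Kobayashi \cite{HK}.

No result of \cite{BG,BGZ1,BGZ} is assumed. We use no algebraic groups,
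ergodic theory or Levi decomposition, and the Tits fibration enters only in the
statement that concerns it.

\subsection*{Notations and conventions}

Manifolds are connected. The group of diffeomorphisms preserving given tensors
is written $\Aut(M,\dots)$, the group of biholomorphisms is $\Hol(M)$, and both
carry the compact-open topology. The identity component of $G$ is $G^\circ$.
A structure is \emph{homogeneous} if its automorphism group is transitive;
the identity component is then transitive too.
If $\om=\g(\J\cdot,\cdot)$, then $\Aut(M,\g,\J)=\Aut(M,\g,\om)$.

Two textbook results are needed for Theorem \ref{mthm:main}.
First, the isometry group of a pseudo-Riemannian manifold is a Lie group acting
smoothly, and it is compact for a compact Riemannian manifold
\cite[Chapter VI]{KN}. The stabilizer of any further tensor is then a closed subgroup.
Second, a connected Lie group with negative definite Killing form is compact
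(Weyl's theorem, \cite[Chapter IV]{knapp}).

A \emph{Euclidean module} for a Lie algebra $\frg$ is a finite-dimensional real
$\frg$-module with a positive definite inner product $(\cdot,\cdot)$ for which
$\frg$ acts by skew maps. Submodules of Euclidean modules are Euclidean, and so is
$\Hom(U,V)$ if $U$ and $V$ are. Skew maps are semisimple, so for $x\in\frg$
and $v$ in a Euclidean module,
\begin{equation}\label{eq:ss}
x^kv=0\ \text{ for some }k\geq1\quad\Longrightarrow\quad xv=0.
\end{equation}

\section{Invariant spaces of functions}
\label{sec:functions}

\subsection{Finite invariant measures}

\begin{lem}\label{lem:measure}
Let a group $G$ act on $M$ by homeomorphisms, preserving a finite Borel measure
$\mu$ that is positive on non-empty open sets. Then every finite-dimensional
$G$-invariant space $W$ of continuous real functions has a $G$-invariant
positive definite inner product.
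\end{lem}
\begin{proof}
For $f\in W$ put $N(f)=\int_M\min(1,|f|)\,\mathrm{d}\mu$.
The function $N$ is $G$-invariant, positive for $f\neq0$, and continuous by
dominated convergence. Also $N(tf)\geq N(f)$ for $t\geq1$.
Let $\varepsilon>0$ be the minimum of $N$ on the unit sphere of some norm on $W$.
Then $\{N<\varepsilon\}$ is a $G$-invariant neighborhood of $0$ inside the unit ball.
So the image of $G$ in $\GL(W)$ is a bounded group, and its closure is compact.
Average any inner product over this closure.
\end{proof}

\subsection{The coefficients of $\g$ and $\om$}

Let $M$, $\g$, $\om$ and $G$ be as in Theorem \ref{mthm:main}.
We regard the Lie algebra $\frg$ of $G$ as a Lie algebra of vector fields on $M$,
on which $G$ acts by push-forward, that is, by $\Ad$.
For $y,z\in\frg$, the expressions $\g(y,z)$ and $\om(y,z)$ are thus
\emph{functions} on $M$. Let $W$ be the span of all these functions.
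It is finite-dimensional and $G$-invariant, and $x\in\frg$ acts on it by differentiation:
\begin{equation}\label{eq:leibniz}
x\cdot\beta(y,z)=\beta([x,y],z)+\beta(y,[x,z]),\qquad \beta\in\{\g,\om\}.
\end{equation}
By Lemma \ref{lem:measure}, applied to the volume of $\g$, the module $W$ is Euclidean.
Define the ideal
\[
\fra=\{a\in\frg\mid a\cdot W=0\}.
\]
Then $\frg/\fra$ embeds in $\mathfrak{so}(W)$, so it is a Euclidean
$\frg$-module as well. For $a\in\fra$ and $y,z\in\frg$, equation \eqref{eq:leibniz} reads
\begin{equation}\label{eq:sym}
\g([a,y],z)=-\g([a,z],y),\qquad \om([a,y],z)=\om([a,z],y).
\end{equation}
Since $\frg$ spans every tangent space and $\g$, $\om$ are non-degenerate,
we also have, for $x\in\frg$ and $\beta\in\{\g,\om\}$,
\begin{equation}\label{eq:nondeg}
\beta(x,z)=0\ \text{ for all }z\in\frg\quad\Longrightarrow\quad x=0.
\end{equation}

\section{The kernel of the action on coefficients}
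\label{sec:kernel}

\subsection{Symmetric and skew pairings}

\begin{lem}\label{lem:braid}
A trilinear map $t(x,y,z)$ vanishes if it is symmetric in one of the pairs
$(x,y)$, $(y,z)$ and skew in the other.
\end{lem}
\begin{proof}
We have $t(x,y,z)=-t(y,z,x)$. Applying this three times gives $t=-t$.
\end{proof}

\begin{lem}\label{lem:key}
Let $V$ be a Euclidean $\frg$-module, and let $\phi,\psi:\frg\to V$ be linear maps
with the same image, such that
\[
y\phi(z)=-z\phi(y),\qquad y\psi(z)=z\psi(y)\qquad\text{for all }y,z\in\frg.
\]
Then $y\phi(z)=0$ for all $y,z\in\frg$.
\end{lem}
\begin{proof}
The form $(x\psi(y),\psi(z))$ is symmetric in $x,y$ and skew in $y,z$, so it is zero.
Since the images agree, $(x\phi(z),\phi(y))=0$ for all $x,y,z$.
Take $x=[y,z]$ and use $z\phi(z)=0$:
\[
0=(yz\phi(z),\phi(y))-(zy\phi(z),\phi(y))=(y\phi(z),z\phi(y))=-\|y\phi(z)\|^2.
\qedhere
\]
\end{proof}

\subsection{Central ideals}

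\begin{lem}\label{lem:central}
Let $\frc\subseteq\fra$ be an ideal of $\frg$ with $\om(\frc,\fra)=0$.
Then $\frc$ is central in $\frg$.
\end{lem}
\begin{proof}
By hypothesis, $c\mapsto\om(c,\cdot)$ maps $\frc$ to $\Hom(\frg/\fra,W)$.
This map is $\frg$-equivariant by \eqref{eq:leibniz} and injective by
\eqref{eq:nondeg}. Hence $\frc$ is a Euclidean module for the adjoint action.

Fix $p\in M$ and define $\phi,\psi:\frg\to\frc$ by
\[
(c,\phi(z))=\g_p(c,z),\qquad (c,\psi(z))=\om_p(c,z)\qquad\text{for all }c\in\frc.
\]
These maps have the same image, because $\g_p(\cdot,z)$ and $\om_p(\cdot,z)$
both run through all of $\Tan^*_pM$ as $z$ runs through $\frg$.
As $\ad(y)$ is skew on $\frc$,
\[
(c,[y,\phi(z)])=\g_p([c,y],z),\qquad (c,[y,\psi(z)])=\om_p([c,y],z).
\]
By \eqref{eq:sym}, Lemma \ref{lem:key} applies and gives $\g_p([c,y],z)=0$.
This holds for all $p$ and $z$, so $[c,y]=0$ by \eqref{eq:nondeg}.
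\end{proof}

We apply Lemma \ref{lem:central} twice, first to $[\fra,\fra]$ and then to $[\frg,\fra]$.

\begin{prop}\label{prop:center}
The ideal $\fra$ is the center of $\frg$, and $\frg/\fra$ has trivial center.
\end{prop}
\begin{proof}
Throughout, $a,b,c\in\fra$ and $x,y,z\in\frg$.

\smallskip
\emph{Step 1: $\fra$ is abelian.}
By \eqref{eq:sym} and Lemma \ref{lem:braid}, $\om([a,b],c)=0$.
So $[\fra,\fra]$ is central in $\frg$ by Lemma \ref{lem:central}.
From \eqref{eq:leibniz} and \eqref{eq:sym},
\[
z\cdot\om(a,b)=-\om([a,z],b)+\om([b,z],a)=-2\,\om([a,b],z).
\]
Since $z$ commutes with $[a,b]$, a second differentiation gives $z^2\cdot\om(a,b)=0$.
Now \eqref{eq:ss} yields $\om([a,b],z)=0$, and so $[a,b]=0$ by \eqref{eq:nondeg}.

\smallskip
\emph{Step 2: $\fra$ is central.}
By \eqref{eq:sym} and Step 1, $\om([a,z],b)=\om([a,b],z)=0$.
So $[\frg,\fra]$ is central in $\frg$ by Lemma \ref{lem:central}, and
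\[
z^2\cdot\om(a,z)=\om([z,[z,a]],z)=0.
\]
By \eqref{eq:ss}, $\om([z,a],z)=z\cdot\om(a,z)=0$.
Thus $\om([a,y],z)$, which is symmetric in $y,z$, vanishes on the diagonal and
hence identically. By \eqref{eq:nondeg}, $[a,y]=0$.

\smallskip
\emph{Step 3: If $[x,\frg]\subseteq\fra$, then $x\in\fra$.}
By Step 2, $\ad(x)^2=0$. Then $x^3\cdot W=0$ by \eqref{eq:leibniz}, and
$x\cdot W=0$ by \eqref{eq:ss}.

\smallskip
Step 3 shows that $\fra$ contains the center of $\frg$ and that $\frg/\fra$ has trivial center.
\end{proof}

\section{Application to homogeneous spaces of finite volume}
\label{sec:spaces}

\subsection{Compactness}

\begin{lem}\label{lem:metric}
Let $\frv$ be a finite-dimensional space of vector fields that spans every
tangent space of $M$. If a group of diffeomorphisms preserves $\frv$ and a positive
definite inner product on it, then it preserves a Riemannian metric on $M$.
\end{lem}
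\begin{proof}
For an orthonormal basis $e_1,\dots,e_m$ of $\frv$, the formula
$\|\xi\|^2=\sum_i\xi(e_i)^2$ defines a positive definite metric on $\Tan^*M$.
It does not depend on the orthonormal basis, so it is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:main}]
By Proposition \ref{prop:center}, the connected Lie group $\Ad(G)$ has Lie algebra
$\frg/\fra$. This algebra is Euclidean and has trivial center, so its Killing form
is negative definite. By Weyl's theorem $\Ad(G)$ is compact, and therefore
preserves a positive definite inner product on $\frg$.
The orthogonal complement $\frk$ of the center $\fra$ is an ideal isomorphic to
$\frg/\fra$. This proves (1), with $\frk=[\frg,\frg]$.

Lemma \ref{lem:metric} gives a $G$-invariant Riemannian metric $\g_0$.
Choose $r>0$ such that one, hence every, closed $\g_0$-ball of radius $2r$ is compact.
All open balls of radius $r$ have the same positive $\g$-volume, so there is a
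finite maximal family of disjoint ones. The concentric closed balls of radius
$2r$ cover $M$. This proves (2).

The group $\Aut(M,\g_0,\g,\om)$ is closed in $\Iso(M,\g_0)$, hence compact.
It contains $G$, as a closed subgroup if $G$ is closed in $\Aut(M,\g,\om)$.
This proves (3). For the last assertion take $\om=\g(\J\cdot,\cdot)$ and
$G=\Aut(M,\g,\J)^\circ$.
\end{proof}

\subsection{Solvable groups and the full automorphism group}

\begin{proof}[Proof of Corollary \ref{mcor:solvable}]
By Theorem \ref{mthm:main} (1), $G$ is abelian. An effective transitive action of an
abelian group is simply transitive, so $G\cong M$ is a compact torus $\frg/\Gamma$.
Invariant tensors lift to constant tensors on $\frg$. In the almost
pseudo-Hermitian case they make $\frg$ a pseudo-Hermitian vector space $\CC^{p,q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor:full}]
Let $G=\Aut(M,\g,\om)^\circ$, which is compact by Theorem \ref{mthm:main}, and
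write $M=G/H$. The connected subgroup $K$ with Lie algebra $\frk=[\frg,\frg]$ is
compact and normal, and $G/K$ is abelian. So $T=G/KH$ is a torus.
The bundle $M\to T$ has the connected fiber $KH/H$, so $\pi_1(M)$ maps onto
$\pi_1(T)=\ZZ^{\dim T}$. As $b_1(M)=0$, the torus $T$ is a point and $K$ is transitive.

The whole group $\Aut(M,\g,\om)$ acts on $\frk$ by automorphisms, so it preserves
the definite Killing form of $\frk$. By Lemma \ref{lem:metric} it preserves a
Riemannian metric $\g_0$. It therefore equals the compact group $\Aut(M,\g_0,\g,\om)$.
\end{proof}

\section{The integrable case and examples}
\label{sec:complex}

\subsection{The fiber of the Tits fibration}

For a compact complex manifold $M$, the group $\Hol(M)$ is a complex Lie group
acting holomorphically, whose Lie algebra consists of the holomorphic vector fields \cite{BM}.
Suppose it is transitive. Let $P$ be the stabilizer of a point in
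$\Hol(M)^\circ$, and let $Q$ be the normalizer of $P^\circ$ in $\Hol(M)^\circ$.
The \emph{Tits fibration} is the equivariant map $M\to\Hol(M)^\circ/Q$.
From Tits's theorem \cite{tits} we need only that its fiber $F=Q/P$ is a connected
compact complex manifold with trivial holomorphic tangent bundle.

\begin{proof}[Proof of Theorem \ref{mthm:tits}]
The group $G$ is closed in $\Aut(M,\g,\J)\subseteq\Hol(M)$, so it is compact by
Theorem \ref{mthm:main}. The compact group $G\cap Q$ is transitive on $F$,
because $G$ is transitive on $M$. Hence the image $A$ of $(G\cap Q)^\circ$ in
$\Hol(F)$ is compact, connected and transitive.

Holomorphic functions on $F$ are constant, so each holomorphic vector field
on $F$ is a constant linear combination of a global holomorphic frame. Thus
\[
\dim_\RR\Hol(F)=\dim_\RR F\leq\dim_\RR A,
\]
and $A=\Hol(F)^\circ$ is a compact connected complex Lie group.
Its adjoint representation is holomorphic, hence constant, so $A$ is a complex torus.
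Being abelian, it acts simply transitively, and $F$ is biholomorphic to $A$.
\end{proof}

\subsection{Examples}

Two known examples show that Theorem \ref{mthm:main} needs both tensors,
just as Lemma \ref{lem:key} needs both maps.

\begin{example}[A metric alone]
Let $\Gamma$ be a uniform lattice in $G=\mathrm{PSL}(2,\CC)$. The real Killing form
induces a $G$-invariant metric of signature $(3,3)$ on the compact manifold
$G/\Gamma$, but $\frg$ is simple of non-compact type.
\end{example}

\begin{example}[A two-form alone, compare \cite{ZB}]
On the torus $(\RR/2\pi\ZZ)^2$, the maps
\[
(s,t)\mapsto(s+\alpha,\ t+\beta+\gamma\cos s+\delta\sin s),
\qquad\alpha,\beta,\gamma,\delta\in\RR,
\]
form a connected transitive Lie group preserving $\mathrm{d}s\wedge\mathrm{d}t$.
This group is solvable and not abelian. By Corollary \ref{mcor:solvable}, it
preserves no pseudo-Riemannian metric.
\end{example}

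\end{document}
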